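\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ptwo}{\mathcal P_2}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\dto}{\xrightarrow{\ \mathrm d\ }}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

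\title[Near-Critical Limits without Proximality]{Near-Critical Limits for Random Matrix Products without Proximality or Compact Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study products of independent, identically distributed invertible matrices whose law approaches a law with zero top Lyapunov exponent. Chalhoub, Lamb and Rasmussen found the critical exponents and scaling limits of this transition for laws on a fixed compact set that converge in total variation to a strongly irreducible and proximal law. We show that weak convergence together with convergence of second moments suffices, and that proximality can be dropped: the limit may be any strongly irreducible law outside an arithmetic class of conformal laws. We prove an invariance principle for varying laws, a renewal theorem that is uniform over all starting radii, and joint convergence of the path, its visits to an annulus and its residence time opposite to the drift. The number of escapes from the unit ball has critical exponent one, and we determine exactly when its leading constant is unique. Examples show that strong irreducibility, convergence of second moments and non-arithmeticity cannot be omitted.
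\end{abstract}
\maketitle

\section{Introduction}

Let $A_1,A_2,\dots$ be independent matrices in $GL(d,\R)$ with common law $\mu$, and put $A^n=A_n\cdots A_1$. Under an irreducibility assumption, the logarithmic radius $S_n(x)=\log\|A^nx\|$ of the orbit of a unit vector $x$ grows like $n\lambda_\mu$, where $\lambda_\mu$ is the top Lyapunov exponent. When $\lambda_\mu$ is small, this trend emerges only after a long transient. Three natural measurements of the transient are
\begin{equation}\label{eq:observables}
\begin{aligned}
N_x&=\#\{n\ge0:S_n(x)\le0<S_{n+1}(x)\},\\
L_x(a,b)&=\#\{n\ge0:a\le S_n(x)\le b\},\qquad a<b,\\
T_x^{\opp}&=\#\{n\ge0:\lambda_\mu S_n(x)<0\}.
\end{aligned}
\end{equation}
They are the number of escapes from the unit ball, the number of visits to an annulus, and the residence time opposite to the drift.

Chalhoub, Lamb and Rasmussen \cite{CLR} recently determined their behaviour as $\mu$ approaches a law $\mu_0$ with $\lambda_{\mu_0}=0$. They proved
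\begin{equation}\label{eq:intro}
\E_\mu[N_x]\sim\frac{\kappa_0}{|\lambda_\mu|},\qquad
\E_\mu[L_x(a,b)]\sim\frac{b-a}{|\lambda_\mu|},\qquad
\E_\mu[T_x^{\opp}]\sim\frac{\sigma_0^2}{2\lambda_\mu^2},
\end{equation}
and found the limit law of each rescaled observable. Here $\sigma_0^2$ is the asymptotic variance at $\mu_0$, and $\kappa_0$ is half the stationary mean of $|S_1|$. They assume that all laws are carried by one compact set, that $\mu\to\mu_0$ in total variation, and that $\mu_0$ is strongly irreducible and proximal. These assumptions provide a spectral gap that survives perturbation. They exclude Gaussian matrices, complex matrices regarded as real ones, and perturbations that move the atoms of a finitely supported law, even the rescaling $A\mapsto e^\varepsilon A$.

We prove the near-critical limits under the hypotheses of the central limit theorem of Benoist and Quint \cite{BQ}: $\mu_0$ is strongly irreducible, is not conformal, and has a finite second moment. The laws $\mu$ need only converge weakly, together with their second moments. Conformal laws are covered as well, unless they are arithmetic. Theorem~\ref{thm:main} gives the last two relations in \eqref{eq:intro} and the exponent in the first. Without proximality there may be several stationary measures. The first relation holds along every approach if and only if they all give the same value of $\kappa_0$, which is automatic in the proximal case.

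The conclusions are also stronger. The limit laws hold jointly, and the exponential variables in \cite{CLR} are identified with a single object, the local time at zero of the limiting Brownian motion with drift. The renewal theorem of \cite{CLR}, which starts from a bounded radius, becomes uniform over all starting radii (Theorem~\ref{thm:renewal}). Proposition~\ref{prop:sharp} shows what fails when a hypothesis is removed.

For scalar random walks, the limit law of the residence time under a Lindeberg condition is due to Schulte-Geers and Stadje \cite{SGS}. Uniform renewal theorems for Markov random walks were studied by Fuh \cite{Fuh}. For one fixed matrix law, renewal theorems were proved by Kesten \cite{Kesten}, by Guivarc'h and Le Page \cite{GLP}, and, under an exponential moment and simplicity of the top exponent, by Barrientos and Malicet \cite{BM}. P\'eneau \cite{Pen1,Pen2} compares $\log\|A^n\|$ with sums of independent variables under weak moment conditions, through estimates that are stable under weak perturbation. His work assumes proximality. Near a non-proximal law, the gap between the first two exponents can be arbitrarily small compared with $|\lambda_\mu|$, so projective contraction is not available on the time scale $\lambda_\mu^{-2}$.

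Our proof uses neither contraction nor Fourier analysis. It rests on the defect $\log\|A^n\|-\log\|A^nx\|$. For a fixed strongly irreducible law, its almost sure boundedness is classical \cite[Chapter~III]{BL}, and it underlies the equicontinuity theorem of \cite{BQproj}. We bound it uniformly in the law, and show by a packing argument that only a bounded expected number of times can produce its first large jump, whatever the initial direction. This yields a uniform Maxwell--Woodroofe condition \cite{MW}, and the dyadic argument of Peligrad and Utev \cite{PU} then gives the invariance principle. For the renewal theorem we follow Feller's route through the Choquet--Deny lemma \cite[Chapter~XI]{Feller}. A Lyapunov function in the style of Lamperti \cite{Lamperti} connects the unit scale with the diffusive scale. The non-arithmeticity statement that we prove is a relative of the density theorems in \cite{Benoist,GU,GR07}.

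\section{Setup and Statement of the Main Results}

Let $d\ge2$ and $G=GL(d,\R)$. We use a Euclidean norm on $\R^d$ and put
\[
\ell(g)=\log\max\{\|g\|,\|g^{-1}\|\}.
\]
Let $X=\mathbf P(\R^d)$. The letter $x$ denotes both a direction and a unit vector representing it. The cocycle $\xi(g,x)=\log\|gx\|$ satisfies $|\xi(g,x)|\le\ell(g)$. The group $G$ acts on $Y=X\times\R$ by
\[
g(x,s)=([gx],\,s+\xi(g,x)),
\]
and we use the distance $\min\|x\pm x'\|+|s-s'|$ on $Y$. The trajectory of $y=(x,s)$ is
\[
y_n=A^ny=(\theta_n,\,s+S_n(x)),\qquad \theta_n=[A^nx].
\]
We write $\cF_n=\sigma(A_1,\dots,A_n)$.

\begin{definition}
Let $\Ptwo$ be the set of probability laws on $G$ with $\int\ell^2\,d\mu<\infty$. We say that $\mu_j\to\mu_0$ in $\Ptwo$ if $\mu_j\to\mu_0$ weakly and $\int\ell^2\,d\mu_j\to\int\ell^2\,d\mu_0$.
\end{definition}

Given weak convergence, the second condition is equivalent to
\begin{equation}\label{eq:UI}
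\gamma(u):=\sup_{j\ge0}\int_{\{\ell>u\}}\ell^2\,d\mu_j\longrightarrow0\qquad(u\to\infty).
\end{equation}
We write $\Prob_j,\E_j$ for probability and expectation when the matrices have law $\mu_j$, and $\lambda_j=\lim_n n^{-1}\E_j\log\|A^n\|$.

Let $\Gamma$ be the semigroup generated by $I$ and $\supp\mu_0$. The law $\mu_0$ is \emph{strongly irreducible} if $\Gamma$ preserves no finite union of non-zero proper subspaces. It is \emph{proximal} if some element of $\Gamma$ has a simple dominant eigenvalue. It is \emph{conformal} if $\Gamma$ consists of similarities for some scalar product. For strongly irreducible $\mu_0\in\Ptwo$, the limit
\[
\sigma_0^2=\lim_{n\to\infty}n^{-1}\E_0\bigl[(S_n(x)-n\lambda_0)^2\bigr]
\]
exists and does not depend on $x$; see Theorem~\ref{thm:diffusion}.

\begin{definition}\label{def:arith}
The law $\mu_0$ is \emph{arithmetic} if there are a closed $\Gamma$-invariant set $\Lambda\subset X$ and a bounded, uniformly continuous, $\Gamma$-invariant function $f$ on $\Lambda\times\R$ such that $f(x,\cdot)$ is non-constant for some $x\in\Lambda$.
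\end{definition}

This is the matrix version of a random walk confined to a lattice. It occurs only for conformal laws.

\begin{proposition}\label{prop:NA}
Let $\mu_0\in\Ptwo$ be strongly irreducible with $\lambda_0=0$. If $\mu_0$ is not conformal, in particular if it is proximal, then it is non-arithmetic. If $\mu_0$ is non-arithmetic, then $\sigma_0>0$.
\end{proposition}

Our standing hypothesis is
\begin{equation}\label{H}
\mu_j\to\mu_0\text{ in }\Ptwo,\quad \mu_0\text{ is strongly irreducible},\quad
\lambda_0=0,\quad \lambda_j\ne0\text{ for }j\ge1.\tag{H}
\end{equation}

\subsection{Critical exponents and joint scaling limits}
Let $\mathcal M$ be the compact convex set of $\mu_0$-stationary probability measures on $X$. Put
\[
\kappa(\nu)=\frac12\iint|\xi(g,x)|\,d\mu_0(g)\,d\nu(x),\qquad
\kappa_-=\min_{\nu\in\mathcal M}\kappa(\nu),\qquad
\kappa_+=\max_{\nu\in\mathcal M}\kappa(\nu).
\]
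If $\mu_0$ is also proximal, then $\mathcal M$ is a single point \cite[Chapter~III]{BL}, and $\kappa_-=\kappa_+$. With $B$ a standard Brownian motion, set
\[
Z_j^x(t)=-\lambda_jS_{\lfloor t/\lambda_j^2\rfloor}(x),\qquad
Z(t)=\sigma_0B_t-t,\qquad \cT=\int_0^\infty\one_{\{Z(t)>0\}}\,dt.
\]
When $\sigma_0>0$, let $\cL$ be the total local time of $Z$ at zero, normalized as an occupation density. It is exponential with mean one. Paths are regarded as elements of $D([0,\infty))$ with the $J_1$ topology.

\begin{theorem}\label{thm:main}
Assume \eqref{H} and that $\mu_0$ is non-arithmetic. Let $a<b$, and let $(x_j)$ be any sequence of unit vectors.
\begin{enumerate}
\item We have
\[
0<\kappa_-\le\liminf_j|\lambda_j|\E_j[N_{x_j}]
\le\limsup_j|\lambda_j|\E_j[N_{x_j}]\le\kappa_+<\infty.
\]
\item $|\lambda_j|\E_j[L_{x_j}(a,b)]\to b-a$.
\item $\lambda_j^2\,\E_j[T^{\opp}_{x_j}]\to\sigma_0^2/2$.
\item Under $\Prob_j$,
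\[
\bigl(Z_j^{x_j},\ |\lambda_j|L_{x_j}(a,b),\ \lambda_j^2T^{\opp}_{x_j}\bigr)
\dto\bigl(Z,\ (b-a)\cL,\ \cT\bigr),
\]
and all moments of the second coordinate converge.
\item If $\kappa_-=\kappa_+=:\kappa_0$, then for every $1\le p<\infty$,
\[
\E_j\left|\frac{|\lambda_j|N_{x_j}}{\kappa_0}-\frac{|\lambda_j|L_{x_j}(a,b)}{b-a}\right|^p\longrightarrow0.
\]
Thus $|\lambda_j|N_{x_j}\dto\kappa_0\cL$, jointly with \textup{(4)} and with all moments.
\item For every $x$, we have $N_x=L_x(a,b)=\infty$ almost surely under $\Prob_0$.
\end{enumerate}
Part \textup{(3)}, and the joint convergence of the first and third coordinates in \textup{(4)}, hold under \eqref{H} alone.
\end{theorem}

Since $(x_j)$ is arbitrary, the limits are uniform in the initial direction.

\subsection{Renewal and diffusion limits}
For a real Borel function $F$ on $Y$, put
\[
\Sigma^y(F)=\sum_{n\ge0}F(y_n),\qquad U_jF(y)=\E_j[\Sigma^y(F)],\qquad
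\|F\|_*=\sum_{k\in\mathbb Z}\ \sup_{X\times[k,k+1]}|F|.
\]
The measure $F\mapsto U_jF(y)$ is the renewal measure $U_j(y,\cdot)$. Let $I_-(F)$ and $I_+(F)$ be the infimum and supremum of $\int F\,d(\nu\otimes\Leb)$ over $\nu\in\mathcal M$, and let
\[
h(z)=\exp\bigl(-2\max\{z,0\}/\sigma_0^2\bigr).
\]

\begin{theorem}[Renewal limit from every radius]\label{thm:renewal}
Assume \eqref{H} and that $\mu_0$ is non-arithmetic. For every continuous $F$ with $\|F\|_*<\infty$,
\begin{equation}\label{eq:renewal}
h(\lambda_js)I_-(F)-o(1)\le|\lambda_j|U_jF(x,s)\le h(\lambda_js)I_+(F)+o(1)
\end{equation}
as $j\to\infty$, uniformly in $(x,s)\in X\times\R$. For any directions $x_j$, every vague limit point of $|\lambda_j|U_j((x_j,0),\cdot)$ has the form $\nu\otimes\Leb$ with $\nu\in\mathcal M$.
\end{theorem}

The two bounds in \eqref{eq:renewal} coincide if $F$ depends only on the radius. They coincide for all $F$ if the stationary measure is unique. The next result does not require criticality, and its time scale is arbitrary.

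\begin{theorem}[Invariance principle for varying laws]\label{thm:diffusion}
Let $\mu_j\to\mu_0$ in $\Ptwo$, with $\mu_0$ strongly irreducible. Write $\bar S_n(x)=S_n(x)-n\lambda_j$ under $\Prob_j$. For $j=0$ and all large $j$, the limit $\sigma_j^2=\lim_nn^{-1}\E_j[\bar S_n(x)^2]$ exists and is independent of $x$, and
\begin{equation}\label{eq:maximal}
\E_j\Bigl[\max_{k\le n}\bar S_k(x)^2\Bigr]\le Cn
\end{equation}
with $C$ independent of $j,n,x$. Moreover $\lambda_j\to\lambda_0$ and $\sigma_j\to\sigma_0$. For all real $n_j\to\infty$ and all directions $x_j$,
\[
\bigl(n_j^{-1/2}\bar S_{\lfloor n_jt\rfloor}(x_j)\bigr)_{t\ge0}\dto(\sigma_0B_t)_{t\ge0}
\qquad\text{under }\Prob_j.
\]
\end{theorem}

\section{Organization of the Paper}

Section~\ref{sec:defect} contains the uniform estimates on the defect, and Section~\ref{sec:diffusion} derives Theorem~\ref{thm:diffusion} from them. Section~\ref{sec:harmonic} proves Proposition~\ref{prop:NA} and a Liouville property at the critical law. Theorem~\ref{thm:renewal} is proved in Section~\ref{sec:renewal}. Sections~\ref{sec:strip}--\ref{sec:residence} treat the three observables and prove Theorem~\ref{thm:main}. Section~\ref{sec:sharp} gives the counterexamples.

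Throughout, $\mu_j\to\mu_0$ in $\Ptwo$ and $\mu_0$ is strongly irreducible. We discard finitely many indices $j\ge1$ when convenient. Constants $C$ do not depend on $j$, on time or on the starting point, and $\|\cdot\|_p$ is the norm of $L^p(\Prob_j)$.

\section{Uniform Comparison of Vector and Operator Norms}\label{sec:defect}

Define the defect $D(g,x)=\log\|g\|-\log\|gx\|\in[0,2\ell(g)]$, and put
\[
D_n(x)=D(A^n,x),\qquad D_n^*(x)=\max_{k\le n}D_k(x),\qquad D^*(x)=\sup_nD_n(x).
\]
Choose measurably a unit vector $v(g)$ with $\|gv(g)\|=\|g\|$, and let $z(g)=[gv(g)]$. Then
\begin{equation}\label{eq:defect}
D(g,x)-D(g',z(g))\le D(g'g,x)\le D(g,x)+D(g',[gx]).
\end{equation}
The upper bound is submultiplicativity of the norm. The lower bound follows from $\|g'g\|\ge\|g'gv(g)\|$ and $\|g'gx\|\le\|g'\|\|gx\|$.

The defect compares trajectories driven by the same matrices. First,
\begin{equation}\label{eq:compare}
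\sup_n|S_n(x)-S_n(x')|\le\max\{D^*(x),D^*(x')\}.
\end{equation}
Second, $\|A^nx'-A^nx\|\le\|x'-x\|e^{D^*(x)}\|A^nx\|$. Hence, for $y=(x,s)$ and $\delta e^t\le1/2$,
\begin{equation}\label{eq:shadow}
D^*(x)\le t\ \text{ and }\ \dist(y,y')\le\delta
\quad\Longrightarrow\quad\sup_n\dist(y_n,y_n')\le5\delta e^t.
\end{equation}

\begin{lemma}[Uniform tightness]\label{lem:tight}
For every $\varepsilon>0$ there is $t>0$ such that $\sup_x\Prob_j(D^*(x)>t)\le\varepsilon$ for $j=0$ and all large $j$.
\end{lemma}

\begin{proof}
It suffices to obtain the bound $2\varepsilon$ for $\varepsilon<1/2$. Inserting identity matrices does not change $D^*(x)$, so in this proof the matrices have the lazy law $\tilde\mu_j=(\delta_I+\mu_j)/2$.

We first find $m$ such that
\begin{equation}\label{eq:hyperplane}
\tilde\mu_0^{*m}\{g:\langle gx,w\rangle=0\}<\varepsilon\qquad\text{for all unit vectors }x,w.
\end{equation}
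Otherwise there are $x_m,w_m$ such that $\nu_m=\tilde\mu_0^{*m}*\delta_{x_m}$ gives mass at least $\varepsilon$ to $\mathbf P(w_m^\perp)$. The total variation distance between the binomial law with parameters $(m,1/2)$ and its shift by one tends to zero. Therefore $\mu_0*\nu_m-\nu_m\to0$. Along a subsequence, $w_m\to w$ and $\nu_m$ tends to a stationary measure with mass at least $\varepsilon$ on $\mathbf P(w^\perp)$. This contradicts Furstenberg's lemma: a stationary measure of a strongly irreducible law gives zero mass to every projective hyperplane \cite[Proposition~III.2.3]{BL}.

For this $m$ there is $\delta\in(0,1)$ such that, for $j=0$ and all large $j$,
\begin{equation}\label{eq:nonconc}
\tilde\mu_j^{*m}\{g:|\langle gx,w\rangle|\le\delta\|g\|\}\le\varepsilon
\qquad\text{for all unit vectors }x,w.
\end{equation}
Indeed, suppose this fails with $\delta=1/k$, with $j_k\in\{0\}\cup[k,\infty)$, and with vectors $x_k,w_k$. We may assume $x_k\to x$ and $w_k\to w$. By the Portmanteau theorem, $\tilde\mu_0^{*m}\{|\langle gx,w\rangle|\le\delta\|g\|\}\ge\varepsilon$ for every $\delta>0$, contrary to \eqref{eq:hyperplane}.

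For $n\ge m$, write $A^n=g'A^m$, where $g'$ is independent of $A^m$. The singular value decomposition gives $\|g'A^mx\|\ge\|g'\|\,|\langle A^mx,v(g')\rangle|$. With $t_1=-\log\delta$, we deduce from \eqref{eq:nonconc} that
\begin{equation}\label{eq:fixedtime}
\Prob_j(D_n(x)\ge t_1)\le\varepsilon\qquad(n\ge m,\ x\in X).
\end{equation}
Let $\vartheta$ be the first $k$ with $D_k(x)>2t_1$. On $\{\vartheta=k\le n-m\}$, \eqref{eq:fixedtime} shows that $D(A_n\cdots A_{k+1},z(A^k))<t_1$ with conditional probability at least $1-\varepsilon$. In that case $D_n(x)>t_1$, by \eqref{eq:defect}. Thus $(1-\varepsilon)\Prob_j(\vartheta\le n-m)\le\varepsilon$. Let $n\to\infty$ and take $t=2t_1$.
\end{proof}

A single large matrix can create a large defect, so tightness alone gives no bound on moments. The next lemma supplies the bounds that we need. For $p=1,2$, write $\Delta_p(n)=\sup_x\|D_n^*(x)\|_p$. This quantity is finite and depends on $j$.

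\begin{lemma}[Moments of the defect]\label{lem:moments}
After discarding finitely many $j\ge1$,
\begin{equation}\label{eq:MW}
\lim_{n\to\infty}\sup_{j\ge0}\frac{\Delta_2(n)}{\sqrt n}=0,
\qquad
\lim_{m\to\infty}\sup_{j\ge0}\sum_{i\ge0}\frac{\Delta_1(2^im)}{\sqrt{2^im}}=0.
\end{equation}
Both suprema are finite for all $n,m\ge1$.
\end{lemma}

\begin{proof}
Fix $t$ as in Lemma~\ref{lem:tight} with $\varepsilon=1/4$. Let $\vartheta$ be the first $k$ with $D_k(x)>t$, so that $\Prob_j(\vartheta<\infty)\le1/4$. By \eqref{eq:defect},
\begin{equation}\label{eq:restart}
D_n^*(x)\le t\one_{\{\vartheta>n\}}+\one_{\{\vartheta\le n\}}\bigl(D_\vartheta(x)+D'\bigr),
\qquad D_\vartheta(x)\le t+2\ell(A_\vartheta).
\end{equation}
Here, conditionally on $\cF_\vartheta$, the variable $D'$ is a copy of $D_n^*$ started at $\theta_\vartheta$. Hence
\[
\Delta_2(n)\le t+2\Bigl\|\max_{k\le n}\ell(A_k)\Bigr\|_2+\tfrac12\Delta_2(n).
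\]
Since $\E_j\max_{k\le n}\ell(A_k)^2\le u^2+n\gamma(u)$ for every $u$,
\begin{equation}\label{eq:maxstep}
\sup_j\Bigl\|\max_{k\le n}\ell(A_k)\Bigr\|_2=o(\sqrt n).
\end{equation}
This proves the first assertion.

For the second, consider the following random set, which does not depend on an initial direction:
\[
\Theta=\{k\ge1:\text{there is }x\text{ with }D_{k-1}(x)\le t\text{ and }D_k(x)\ge2t+1\}.
\]
The condition is closed in $(A^{k-1},A^k)$, so $\{k\in\Theta\}\in\cF_k$. We claim that
\begin{equation}\label{eq:packing}
\sup_j\E_j[\#\Theta]<\infty.
\end{equation}
Call $k\in\Theta$ \emph{lasting} if $D(A_n\cdots A_{k+1},z(A^k))\le t$ for all $n\ge k$. Given $\cF_k$, this last event has probability at least $3/4$. For each $k\in\Theta$ choose a unit vector $x_k$ as in the definition. If $k<k'$ are lasting, then \eqref{eq:defect} gives $D_{k'-1}(x_k)\ge t+1$, whereas $D_{k'-1}(x_{k'})\le t$. The function $x\mapsto e^{-D(g,x)}=\|gx\|/\|g\|$ is $1$-Lipschitz, so
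\[
\|x_k-x_{k'}\|\ge e^{-t}-e^{-t-1}.
\]
The number of lasting times is therefore bounded by a packing number of the sphere, which depends only on $t$ and $d$. Its expectation is at least $\frac34\E_j[\#\Theta]$. This proves \eqref{eq:packing}.

On $\{\vartheta\le n\}$, either $D_\vartheta(x)<2t+1$ or $\vartheta\in\Theta$. Thus \eqref{eq:restart} gives
\[
\tfrac34\Delta_1(n)\le2t+1+2\,\E_j\sum_{k\in\Theta,\ k\le n}\ell(A_k).
\]
We have $\sum_{i:\,2^im\ge k}(2^im)^{-1/2}\le4(k\vee m)^{-1/2}$. Consequently,
\[
\sum_{i\ge0}\frac{\Delta_1(2^im)}{\sqrt{2^im}}
\le\frac C{\sqrt m}+C\,\E_j\sum_{k\in\Theta}\frac{\ell(A_k)}{\sqrt{k\vee m}}.
\]
For any $\varepsilon>0$, the last expectation is at most
\[
\varepsilon\E_j[\#\Theta]+\sum_{k\ge1}\frac1{\sqrt k}\int_{\{\ell>\varepsilon\sqrt{k\vee m}\}}\ell\,d\mu_j
\le C\varepsilon+\frac2\varepsilon\gamma(\varepsilon\sqrt m),
\]
because $\sum_{k<\ell^2/\varepsilon^2}k^{-1/2}\le2\ell/\varepsilon$. Let $m\to\infty$ and then $\varepsilon\to0$.
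\end{proof}

\section{The Diffusion Limit}\label{sec:diffusion}

We approximate the cocycle by a sum of independent variables. For a block length $m$, put
\[
Q_i=A_{im}\cdots A_{(i-1)m+1},\qquad \alpha_m=\E_j\log\|A^m\|,\qquad
W_k^m=\sum_{i=1}^k(\log\|Q_i\|-\alpha_m).
\]
We have $\alpha_m-\Delta_1(m)\le\E_jS_m(x)\le\alpha_m$ for all $x$. The Markov property gives
\[
k(\alpha_m-\Delta_1(m))\le\E_jS_{km}(x)\le\alpha_{km}\le k\alpha_m.
\]
Divide by $k$ and let $k\to\infty$. With $b_m(x)=\E_j\bar S_m(x)$, we obtain
\begin{equation}\label{eq:bias}
|\alpha_m-m\lambda_j|\le\Delta_1(m),\qquad |b_m(x)|\le\Delta_1(m).
\end{equation}

\begin{lemma}[Independent blocks]\label{lem:blocks}
There are finite numbers $\varepsilon_m\to0$ such that, for all $j,x,m,K$,
\[
\Bigl\|\max_{k\le K}|\bar S_{km}(x)-W_k^m|\Bigr\|_2\le\varepsilon_m\sqrt{Km}.
\]
\end{lemma}

\begin{proof}
Let $\zeta_i=D(Q_i,\theta_{(i-1)m})$ and $R_k^m=\sum_{i=0}^{k-1}b_m(\theta_{im})$. Then
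\[
\bar S_{km}(x)-W_k^m=R_k^m-\sum_{i=1}^k\bigl(\zeta_i-\E_j[\zeta_i\mid\cF_{(i-1)m}]\bigr).
\]
By Doob's inequality, the maximal modulus of the last sum over $k\le K$ has $L^2$ norm at most $2\sqrt K\Delta_2(m)$.

Put $r(m,K)=\|\max_{k\le K}|R_k^m|\|_2$. Since $b_{2m}(x)=b_m(x)+\E_jb_m(\theta_m)$,
\[
R_{2k}^m-R_k^{2m}=\sum_{i=0}^{k-1}\Bigl(b_m(\theta_{(2i+1)m})-\E_j[b_m(\theta_{(2i+1)m})\mid\cF_{2im}]\Bigr).
\]
This is a martingale whose increments have $L^2$ norm at most $\Delta_1(m)$. An odd index contributes one further term bounded by $\Delta_1(m)$. Therefore
\[
r(m,2K)\le r(2m,K)+3\sqrt K\Delta_1(m),\qquad r(m,1)\le\Delta_1(m).
\]
Iteration gives
\[
r(m,2^p)\le3\sqrt{2^pm}\,\sum_{i\ge0}\frac{\Delta_1(2^im)}{\sqrt{2^im}}.
\]
Round $K$ up to a power of two and apply Lemma~\ref{lem:moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffusion}]
For fixed $m$, the law of $\log\|A^m\|$ under $\Prob_j$ tends to its law under $\Prob_0$. The squares are uniformly integrable, by \eqref{eq:UI} and the bound $|\log\|A^m\||\le\sum_{k\le m}\ell(A_k)$. Hence the means converge, and so do the numbers $\sigma_{j,m}^2=m^{-1}\operatorname{Var}_j(\log\|A^m\|)$. Now \eqref{eq:bias} and \eqref{eq:MW} give $\lambda_j\to\lambda_0$. Lemma~\ref{lem:blocks} with $m=1$ and Doob's inequality give \eqref{eq:maximal}.

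Within a block, up to time $n$, the process $\bar S$ moves by at most $m(\max_{k\le n}\ell(A_k)+|\lambda_j|)$. By \eqref{eq:maxstep},
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\ \sup_{j,x}\ n^{-1/2}\Bigl\|\max_{k\le n}\bigl|\bar S_k(x)-W^m_{\lfloor k/m\rfloor}\bigr|\Bigr\|_2\le\varepsilon_m.
\end{equation}
So every limit point of $n^{-1/2}\|\bar S_n(x)\|_2$ is within $\varepsilon_m$ of $\sigma_{j,m}$, for every $m$ and $x$. It follows that $\sigma_j$ exists, is independent of $x$, and satisfies $|\sigma_j-\sigma_{j,m}|\le\varepsilon_m$. In particular $\sigma_j\to\sigma_0$.

For fixed $m$, the increments of $W^m$ are independent and satisfy the Lindeberg condition. Donsker's theorem for triangular arrays gives
$n_j^{-1/2}W^m_{\lfloor n_jt/m\rfloor}\dto\sigma_{0,m}B_t$ as processes. Letting $m\to\infty$, we conclude by \eqref{eq:approx} and the approximation theorem for weak convergence \cite[Theorem~3.2]{Bill}.
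\end{proof}

From here until Section~\ref{sec:sharp} we assume $\lambda_0=0$, and statements about $j\ge1$ assume \eqref{H}. We may suppose $|\lambda_j|\le1$. For $0<\eta\le1$, let
\[
\phi_\eta(z)=\eta^{-1}\max\{1-|z|/\eta,\,0\}.
\]
This function is even and has integral one.

\begin{lemma}[Infinite time horizon]\label{lem:horizon}
We have
\begin{equation}\label{eq:window}
\sup_{(x,s)\in Y}\E_j\,\#\{n\ge0:|\lambda_j(s+S_n(x))|\le2\}\le C\lambda_j^{-2}.
\end{equation}
For any directions $x_j$, write $Z_j=Z_j^{x_j}$. Then
\begin{equation}\label{eq:functionals}
\Bigl(Z_j,\ \sup Z_j,\ \int_0^\infty\!\phi_\eta(Z_j(t))\,dt,\ \lambda_j^2T_{x_j}^{\opp}\Bigr)
\dto\Bigl(Z,\ \sup Z,\ \int_0^\infty\!\phi_\eta(Z(t))\,dt,\ \cT\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:maximal} and Chebyshev's inequality on each range $2^iN\le n<2^{i+1}N$, and sum over $i$. This gives
\begin{equation}\label{eq:late}
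\Prob_j\bigl(\lambda_jS_n(x)\le n\lambda_j^2/2\text{ for some }n\ge N\bigr)\le\frac C{N\lambda_j^2}.
\end{equation}
Take $N=\lceil K/\lambda_j^2\rceil$, with $K\ge8$ so large that the bound is at most $1/2$. From any point of the window in \eqref{eq:window}, the number of visits is then at most $N$ with probability at least $1/2$. By the strong Markov property its mean is at most $2N$, from any starting point.

Theorem~\ref{thm:diffusion} with $n_j=\lambda_j^{-2}$ and the symmetry of $B$ give $Z_j\dto Z$. Note that $\lambda_j^2T^{\opp}_{x_j}=\int_0^\infty\one_{\{Z_j(t)>0\}}\,dt$. By \eqref{eq:late}, for $K\ge8$ the three functionals in \eqref{eq:functionals} agree with their restrictions to $[0,K]$ outside an event of probability $C/K$. The restricted functionals are continuous at every continuous path whose zero set is Lebesgue null, hence at almost every path of $Z$. Apply the continuous mapping theorem and let $K\to\infty$.
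\end{proof}

\section{Non-Arithmeticity and Harmonic Functions}\label{sec:harmonic}

We use three standard facts on real algebraic groups. The Zariski closure of a subsemigroup of $G$ is a group. An algebraic group that acts irreducibly is reductive, and the semisimple elements of its Zariski identity component contain a non-empty Zariski open set. Finally, if $\mathbf G_1\supset\mathbf G_2$ are reductive algebraic subgroups of $G$, then both are stable under transposition for a suitable scalar product. The last fact is Mostow's theorem \cite{Mostow}, in the form given in \cite[Theorem~1.9]{BHC}.

\begin{proof}[Proof of Proposition~\ref{prop:NA}]
Suppose that $\mu_0$ is not conformal. Let $\cS$ be the closure of $\R\Gamma$ in the space of matrices, and let $r$ be the least rank of a non-zero element of the semigroup $\cS$. If $r=d$, the elements of $\cS$ with determinant $\pm1$ form a compact subsemigroup of $G$, hence a compact group, and $\mu_0$ is conformal. So $r<d$. Let $\mathbf G$ be the Zariski closure of $\Gamma$ and $\mathbf G^0$ its Zariski identity component. By strong irreducibility, $\mathbf G^0$ acts irreducibly.

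\smallskip
\emph{Step 1: a semisimple element with $r$ dominant eigenvalues.}
For $g\in\Gamma$, let $\pi_g$ be the spectral projection for the eigenvalues of maximal modulus. A limit point $q$ of $g^n/\|g^n\|$ is a non-zero element of $\cS$ with $q=\pi_gq\pi_g$. So $\pi_g$ has rank at least $r$. Call $g$ \emph{minimal} if its rank is $r$.

If $q\in\cS$ has rank $r$ and $q^2\ne0$, then $q^2$ has rank $r$, so $q$ has exactly $r$ non-zero eigenvalues. Any element of $\Gamma$ with a scalar multiple close enough to $q$ is then minimal. Such a $q$ exists: take $p\in\cS$ of rank $r$, choose $g\in\Gamma$ with $pgp\ne0$ by irreducibility, and put $q=gp$.

Fix a minimal element $a_0$. Every limit point $q_0$ of $a_0^n/\|a_0^n\|$ has the same image and kernel as $\pi_{a_0}$. If $g\in\Gamma$ and $\pi_{a_0}g\pi_{a_0}\ne0$, then $(gq_0)^2\ne0$, so $ga_0^n$ is minimal for all $n$ beyond some $n_0$. The Zariski closure of $\{a_0^n:n\ge n_0\}$ is a group and contains $I$. Hence $g$ lies in the Zariski closure of the minimal elements. The condition on $g$ is Zariski open and holds at $I$, so this closure contains $\mathbf G^0$. There is therefore a semisimple minimal element $a\in\Gamma$.

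Apply Mostow's theorem to $\mathbf G$ and the Zariski closure of the powers of $a$. For the resulting scalar product, $\mathbf G$ is stable under transposition and $a$ commutes with $a^{\mathsf T}$. Thus
\[
a=u\sum_i\rho_i\pi_i,\qquad\rho_1>\rho_2>\dots>0,
\]
where the $\pi_i$ are non-zero orthogonal projections with sum $I$, and $u$ is orthogonal and commutes with them. Put $\pi=\pi_1$ and $E=\pi\R^d$, so $\dim E=r<d$. Choose $n_k\to\infty$ with $u^{n_k}\to I$. Then $\pi=\lim\rho_1^{-n_k}a^{n_k}\in\cS$.

\smallskip
\emph{Step 2: the compressions to $E$ generate the dilations.}
For a matrix $g$, put $c(g)=\pi g|_E$. The set $c(\cS)$ can be identified with $\{q\in\cS:q=\pi q\pi\}$. It is a closed semigroup, stable under scalars, whose non-zero elements are invertible on $E$. As in the case $r=d$, these elements form a group $\R_{>0}K$ with $K$ compact. Let $H\subset\R_{>0}K$ be the closed subgroup generated by the non-zero $c(g)$ with $g\in\Gamma$, and let $\mathfrak h$ be its Lie algebra. All eigenvalues of a given element of $\mathfrak h$ have the same real part. We claim that $\R_{>0}I\subset H$.

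Let $g,g'\in\Gamma$ have invertible compressions. Along $n=n_k$,
\[
c(g)^{-1}c(ga^ng')c(g')^{-1}c(a^n)^{-1}=I+(\rho_2/\rho_1)^n\bigl(M(g,g')+o(1)\bigr),
\]
where
\[
M(g,g')=c(g)^{-1}\pi g\pi_2g'c(g')^{-1}.
\]
The left side belongs to $H$ for large $k$. Its power of order $\lfloor t(\rho_1/\rho_2)^n\rfloor$ tends to $\exp(tM(g,g'))$. Hence $M(g,g')\in\mathfrak h$.

The map $(\det c(g)\det c(g'))^2M(g,g')$ extends to a polynomial map that vanishes when either determinant does. It takes $\Gamma\times\Gamma$ into $\mathfrak h$, so it takes $\mathbf G\times\mathbf G$ into $\mathfrak h$. Each of the conditions $\det c(g)\ne0$ and $\pi g\pi_2\ne0$ defines a non-empty Zariski open subset of $\mathbf G^0$; for the second this follows from irreducibility. Choose $g$ satisfying both. Then
\[
M(g,g^{\mathsf T})=JJ^{\mathsf T},\qquad J=c(g)^{-1}\pi g\pi_2\ne0,
\]
is a non-zero symmetric element of $\mathfrak h$. Its eigenvalues are real and have equal real parts, so it is a non-zero multiple of $I$. This proves the claim.

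\smallskip
\emph{Step 3: invariant functions.}
Let $\Lambda$ be closed and invariant, and let $f$ be bounded, uniformly continuous and invariant on $\Lambda\times\R$. Regard $f$ as an even function on the cone $\cC=\{v\ne0:[v]\in\Lambda\}$. If $q\in\cS$, $v\in\cC$ and $qv\ne0$, then $qv\in\cC$.

Suppose $v\in\cC$ and $\pi v\ne0$. Both $\rho_1^{-n_k}a^{n_k}v$ and $\rho_1^{-n_k}a^{n_k}\pi v$ tend to $\pi v$. By invariance and uniform continuity,
\[
f(v)-f(\pi v)=f(a^{n_k}v)-f(a^{n_k}\pi v)\longrightarrow0.
\]
Thus $f(v)=f(\pi v)$. The restriction of $f$ to $\cC\cap E$ is therefore invariant under each non-zero $c(g)$ with $g\in\Gamma$, hence under $H$, hence under dilations. For arbitrary $v\in\cC$, choose $g\in\Gamma$ with $\pi gv\ne0$. Then $f(tv)=f(t\pi gv)$ does not depend on $t>0$. So $\mu_0$ is non-arithmetic.

\smallskip
\emph{Step 4: the variance.}
If $\mu_0$ is not conformal, $\Gamma$ has unbounded image in $PGL(d,\R)$. For such a strongly irreducible law in $\Ptwo$, the variables $(\log\|A^n\|-n\lambda_0)/\sqrt n$ have a non-degenerate Gaussian limit \cite[Theorem~1.1]{BQ}. By Lemma~\ref{lem:tight} and Theorem~\ref{thm:diffusion}, its variance is $\sigma_0^2$.

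If $\mu_0$ is conformal, then $S_n(x)=d^{-1}\log|\det A^n|+O(1)$. So $\sigma_0=\lambda_0=0$ forces $|\det g|=1$ on $\Gamma$. In that case $\Gamma$ preserves a Euclidean norm $\|\cdot\|'$, and $f(v)=\sin\log\|v\|'$ shows that $\mu_0$ is arithmetic.
\end{proof}

Write $P_jF(y)=\int F(gy)\,d\mu_j(g)$ for the transition operator on $Y$.

\begin{lemma}[Liouville property]\label{lem:liouville}
Let $\mu_0$ be non-arithmetic. If $u$ is bounded and uniformly continuous on $Y$ and $P_0u=u$, then $u(x,s)$ does not depend on $s$.
\end{lemma}

\begin{proof}
Fix $x$ and write $S_n=S_n(x)$. For each $s$, the sequence $M_n=u(\theta_n,s+S_n)$ is a bounded martingale under $\Prob_0$. So $\sum_n\E_0(M_{n+k}-M_n)^2\le k\|u\|_\infty^2$. Almost surely, for all $k$ and all rational $s$,
\[
\int\bigl|u(g(\theta_n,s+S_n))-u(\theta_n,s+S_n)\bigr|^2\,d\mu_0^{*k}(g)\longrightarrow0.
\]
Fix such an outcome. Every sequence of times tending to infinity has a subsequence along which $\theta_n\to x_\infty$ and the translates $u(\cdot,\cdot+S_n)$ converge locally uniformly. Their limit $f$ is bounded and uniformly continuous. By the display and continuity, $f(g(x_\infty,s))=f(x_\infty,s)$ for all $g\in\Gamma$ and $s\in\R$. Hence $f$ is $\Gamma$-invariant on $\overline{\Gamma x_\infty}\times\R$, and non-arithmeticity makes $f(x_\infty,\cdot)$ constant.

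It follows that $u(\theta_n,s+S_n)-u(\theta_n,S_n)\to0$ almost surely. Taking expectations gives $u(x,s)=u(x,0)$.
\end{proof}

\section{The Renewal Measure near Criticality}\label{sec:renewal}

In this section and the next two, $\mu_0$ is non-arithmetic, so $\sigma_0>0$. We use the following classical facts about $Z$; see \cite{BS}:
\begin{equation}\label{eq:BM}
\begin{gathered}
\Prob(\sup Z\ge z)=h(z),\qquad
\E\int_0^\infty\phi_\eta(Z(t))\,dt=\int_\R\phi_\eta(z)h(z)\,dz,\\
\cL=\lim_{\eta\to0}\int_0^\infty\phi_\eta(Z(t))\,dt\quad\text{almost surely}.
\end{gathered}
\end{equation}
Put $V_j=|\lambda_j|U_j$. Let $Y_R=X\times[-R,R]$, with indicator $\one_R$. Ordering the time indices and using the Markov property gives Kac's moment bound
\begin{equation}\label{eq:kac}
\E_j[\Sigma^y(F)^p]\le p!\,\|U_jF\|_\infty^p\qquad(F\ge0,\ p\in\mathbb N).
\end{equation}

We first show that a trajectory starting at a height much smaller than $1/|\lambda_j|$ is very likely to enter a fixed strip.

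\begin{lemma}[Return to a fixed strip]\label{lem:return}
There are $R\ge1$ and $\eta_0>0$ such that, for $j=0$ and all large $j$, and for every $y=(x,s)$,
\[
\Prob_j(y_n\notin Y_R\text{ for all }n\ge0)\le\bigl(|\lambda_js|/\eta_0\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
As $\beta\downarrow0$, we have $\E|1+\sigma_0B_\beta|^{1/2}=1-\sigma_0^2\beta/8+O(\beta^{3/2})$. Fix $\beta>0$ and $\rho<1$ such that this expectation is less than $\rho$, and put $n(s)=\lceil\beta s^2\rceil$. There are $R\ge1$ and $\eta_0>0$ such that, for $j=0$ and all large $j$,
\begin{equation}\label{eq:drift}
\E_j|s+S_{n(s)}(x)|^{1/2}\le\rho|s|^{1/2}\qquad\text{if }|s|>R\text{ and }|\lambda_js|\le\eta_0.
\end{equation}
Otherwise the inequality fails along sequences $j_k,x_k,s_k$ with $\mu_{j_k}\to\mu_0$, $|s_k|\to\infty$ and $\lambda_{j_k}s_k\to0$. By Theorem~\ref{thm:diffusion}, $S_{n(s_k)}(x_k)/s_k$ tends in law to $\sigma_0B_\beta$ and has bounded second moments. This contradicts the choice of $\rho$.

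Observe the trajectory at successive times, waiting $n(s')$ steps after observing height $s'$. Let $s^{(i)}$ be the observed heights, with $s^{(0)}=s$. Let $\iota$ be the first index with $|s^{(i)}|\le R$ or $|\lambda_js^{(i)}|>\eta_0$. By \eqref{eq:drift}, $\rho^{-(i\wedge\iota)}|s^{(i\wedge\iota)}|^{1/2}$ is a non-negative supermartingale. It converges, which forces $\iota<\infty$, and $\E_j|s^{(\iota)}|^{1/2}\le|s|^{1/2}$. Markov's inequality now gives the required bound for $\Prob_j(|\lambda_js^{(\iota)}|>\eta_0)$.
\end{proof}

\begin{lemma}[Local bound]\label{lem:local}
For all large $j$ and all Borel $F$, we have $\|V_j|F|\|_\infty\le C\|F\|_*$.
\end{lemma}

\begin{proof}
The dynamics commutes with translations in $s$. So it suffices to show that $m_j:=\|U_j\one_1\|_\infty\le C/|\lambda_j|$. This number is finite by \eqref{eq:window}. By the strong Markov property, there is $y=(x,s)\in Y_1$ with $U_j\one_1(y)\ge\frac34m_j$.

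Take $t$ from Lemma~\ref{lem:tight} with $\varepsilon=1/64$, and put $R'=R+t+2$. Let $y'=(x',s')\in Y_R$. Outside an event of probability at most $1/32$, both $D^*(x)$ and $D^*(x')$ are at most $t$. Then $y_n\in Y_1$ implies $y_n'\in Y_{R'}$, by \eqref{eq:compare}. The Cauchy--Schwarz inequality and \eqref{eq:kac} give
\[
U_j\one_{R'}(y')\ge\tfrac34m_j-(2m_j^2/32)^{1/2}=\tfrac12m_j.
\]
Put $\eta_1=\min\{1,\eta_0/4\}$. By Lemma~\ref{lem:return}, $U_j\one_{R'}(x,s)\ge m_j/4$ whenever $|\lambda_js|\le\eta_1$. Integrate over these $s$. Once $|\lambda_j|R'\le1$, we get
\[
\frac{\eta_1m_j}{2|\lambda_j|}\le2R'\,\E_j\#\{n:|\lambda_jS_n(x)|\le2\}\le C\lambda_j^{-2}.\qedhere
\]
\end{proof}

\begin{lemma}[Hitting probabilities]\label{lem:hit}
Fix $R'\ge R$, and let $p_j(y)$ be the $\Prob_j$-probability that $y_n\in Y_{R'}$ for some $n\ge0$. Then $\sup_{(x,s)\in Y}|p_j(x,s)-h(\lambda_js)|\to0$.
\end{lemma}

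\begin{proof}
Fix $\eta>0$, and let $p_j^\eta$ be the probability of entering the window $\{|\lambda_js|\le\eta\}$. For large $j$ this window contains $Y_{R'}$, and Lemma~\ref{lem:return} gives
\[
0\le p_j^\eta-p_j\le(\eta/\eta_0)^{1/2}.
\]
To enter the window from $(x,s)$ it is necessary that $\sup Z_j^x\ge\lambda_js-\eta$. Conversely, $\lambda_jS_n(x)\to+\infty$ almost surely, by \eqref{eq:late}. So on this event the trajectory either enters the window or jumps over it in one step.

The probability of such a jump is at most $U_jF_j(x,s)$, where
\[
F_j(x,s)=\mu_j(\ell>|s|)\one_{\{|\lambda_js|>\eta\}}.
\]
With $u_j=\eta/(2|\lambda_j|)\ge1$,
\[
\|F_j\|_*\le2\sum_{k\ge u_j}\mu_j(\ell>k)\le\frac{2\gamma(u_j)}{u_j}.
\]
Lemma~\ref{lem:local} gives $\|U_jF_j\|_\infty\le C\gamma(u_j)/\eta\to0$.

By \eqref{eq:functionals}, \eqref{eq:BM} and the continuity of $h$, we have $\Prob_j(\sup Z_j^x\ge z)\to h(z)$ uniformly in $x$ and $z$. Thus $p_j^\eta(x,s)=h(\lambda_js-\eta)+o(1)$ uniformly. Since $h$ is Lipschitz, we may let $\eta\to0$.
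\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renewal}]
By Lemma~\ref{lem:local} it suffices to consider $F\in C_c(Y)$. It also suffices to prove the assertions along a further subsequence of any given subsequence.

\smallskip
\emph{Step 1: compactness.}
Given $\varepsilon>0$, take $t$ from Lemma~\ref{lem:tight}. Use \eqref{eq:shadow} on $\{D^*(x)\le t\}$, and use Cauchy--Schwarz with \eqref{eq:kac} on the complement. By Lemma~\ref{lem:local}, for large $j$,
\[
|V_jF(y)-V_jF(y')|\le C_F\bigl(\omega_F(5\delta e^t)+\sqrt\varepsilon\bigr)
\qquad\text{if }\dist(y,y')\le\delta\le e^{-t}/2,
\]
where $\omega_F$ is the modulus of continuity of $F$. The functions $V_jF$ are also uniformly bounded. The Arzel\`a--Ascoli argument and a diagonal extraction give a subsequence along which $V_jF\to VF$ locally uniformly for every $F\in C_c(Y)$. Each $VF$ is bounded and uniformly continuous, and each $V(y,\cdot)$ is a Radon measure.

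\smallskip
\emph{Step 2: the form of the limit.}
Passing to the limit in $V_jF=|\lambda_j|F+P_jV_jF$ gives $VF=P_0VF$. By Lemma~\ref{lem:liouville}, $V((x,s),\cdot)$ does not depend on $s$. It is also the translate of $V((x,0),\cdot)$ by $s$. Hence it is translation invariant, and
\[
V((x,s),\cdot)=\nu^x\otimes\Leb
\]
for a finite measure $\nu^x$ on $X$.

Let $F,\chi\in C_c(Y)$ with $F\ge0$ and $0\le\chi\le1$. Then $V_j(\chi P_jF)\le V_jF$, and $P_jF\to P_0F$ locally uniformly. So $V(\chi P_0F)\le VF$. Letting $\chi\uparrow1$ gives $\mu_0*\nu^x\le\nu^x$. The masses are equal, so $\nu^x$ is stationary.

By \eqref{eq:compare}, \eqref{eq:kac} and Lemma~\ref{lem:local}, for $M\ge1$ and large $j$,
\[
V_j\one_{M+t}(x',0)\ge V_j\one_M(x,0)-CM\sqrt\varepsilon.
\]
Let $j\to\infty$, divide by $2M$, and let $M\to\infty$ and then $\varepsilon\to0$. We find $\nu^{x'}(X)\ge\nu^x(X)$ for all $x,x'$. Thus all the $\nu^x$ have the same mass $c\ge0$.

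\smallskip
\emph{Step 3: arbitrary starting radii.}
Choose $R'\ge R$ with $\supp F\subset Y_{R'}$. On the compact set $Y_{R'}$, the function $V_jF$ lies between $cI_-(F)-o(1)$ and $cI_+(F)+o(1)$. Stop the trajectory when it enters $Y_{R'}$ and apply Lemma~\ref{lem:hit}. Uniformly on $Y$,
\begin{equation}\label{eq:withc}
c\,h(\lambda_js)I_-(F)-o(1)\le V_jF(x,s)\le c\,h(\lambda_js)I_+(F)+o(1).
\end{equation}

\smallskip
\emph{Step 4: normalization.}
Regard functions of $s$ as functions on $Y$, and put $\Phi_j^\eta(s)=|\lambda_j|\phi_\eta(\lambda_js)$. Then
\begin{equation}\label{eq:Phi}
|\lambda_j|\Sigma^{(x,0)}(\Phi_j^\eta)=\int_0^\infty\phi_\eta(Z_j^x(t))\,dt,
\qquad \|\Phi_j^\eta\|_*\le4\quad\text{if }|\lambda_j|\le\eta.
\end{equation}
The function $\Phi_j^\eta$ has Lipschitz constant $\lambda_j^2/\eta^2$ and support of length $2\eta/|\lambda_j|$. Hence $\|\Phi_j^\eta-\Phi_j^\eta*\phi_1\|_*\to0$. By Lemma~\ref{lem:local} and \eqref{eq:withc} with $F=\phi_1$, uniformly on $Y$,
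\begin{equation}\label{eq:macro}
V_j\Phi_j^\eta(x,s)=\int_\R\Phi_j^\eta(s')\,V_j\phi_1(x,s-s')\,ds'+o(1)
=c\,(\phi_\eta*h)(\lambda_js)+o(1).
\end{equation}
The random variables in \eqref{eq:Phi} have bounded second moments, by \eqref{eq:kac}. So \eqref{eq:functionals} and \eqref{eq:BM} give $V_j\Phi_j^\eta(x,0)\to(\phi_\eta*h)(0)>0$. Therefore $c=1$.

Now \eqref{eq:withc} is \eqref{eq:renewal}. For the last assertion, extract further so that $x_j\to x$. Then $V_j((x_j,0),\cdot)\to\nu^x\otimes\Leb$ vaguely, and $\nu^x\in\mathcal M$.
\end{proof}

In particular, \eqref{eq:macro} holds with $c=1$ along the whole sequence. This lets us pass from expectations to the counts themselves.

\begin{lemma}[Approximation of local counts]\label{lem:localtime}
Let $F_j$ be Borel functions with $\sup_j\|F_j\|_*<\infty$. Suppose that $V_jF_j(x,s)-\kappa h(\lambda_js)\to0$ uniformly on $Y$, for some constant $\kappa$. Then
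\[
\lim_{\eta\to0}\limsup_{j\to\infty}\sup_x
\Bigl\||\lambda_j|\Sigma^{(x,0)}(F_j)-\kappa\int_0^\infty\phi_\eta(Z_j^x(t))\,dt\Bigr\|_2=0.
\]
\end{lemma}

\begin{proof}
Put $f=F_j-\kappa\Phi_j^\eta$. Expanding the square and using the Markov property,
\[
\lambda_j^2\,\E_j[\Sigma^y(f)^2]=\lambda_j^2\,U_j(2fU_jf-f^2)(y)\le2\|V_j|f|\|_\infty\|V_jf\|_\infty.
\]
By Lemma~\ref{lem:local} and \eqref{eq:Phi}, the upper limit of $\|V_j|f|\|_\infty$ is bounded independently of $\eta$. By \eqref{eq:macro},
\[
\limsup_j\|V_jf\|_\infty\le|\kappa|\,\|h-\phi_\eta*h\|_\infty\le C\eta.\qedhere
\]
\end{proof}

\section{Visits to a Fixed Strip}\label{sec:strip}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2) and (4)]
Let $F=\one_{X\times[a,b]}$, so that $L_x(a,b)=\Sigma^{(x,0)}(F)$. Bound $F$ above and below by continuous functions of $s$. Theorem~\ref{thm:renewal} gives
\[
\sup_{(x,s)\in Y}|V_jF(x,s)-(b-a)h(\lambda_js)|\longrightarrow0.
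\]
At $s=0$ this is (2). It is also the hypothesis of Lemma~\ref{lem:localtime}, with $\kappa=b-a$. Combine that lemma with \eqref{eq:functionals}, and let $\eta\to0$ using \eqref{eq:BM} and \cite[Theorem~3.2]{Bill}. This gives the joint convergence in (4). By \eqref{eq:kac}, every moment of $|\lambda_j|L_{x_j}(a,b)$ is bounded in $j$, so all moments converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(6)]
Let $\psi:\R\to[0,1]$ be continuous, supported in $(a,b)$, and equal to one on an interval. Put
\[
u(x,s)=\E_0\Bigl[\limsup_n\psi(s+S_n(x))\Bigr].
\]
This function is bounded and satisfies $P_0u=u$. It is uniformly continuous by \eqref{eq:shadow} and Lemma~\ref{lem:tight}. By Lemma~\ref{lem:liouville}, it does not depend on $s$.

Lemma~\ref{lem:return} with $j=0$ shows that $S_n(x)\in[-R,R]$ infinitely often, almost surely. Choose $s_1,\dots,s_M$ such that the sets $\{s:\psi(s+s_i)=1\}$ cover $[-R,R]$. Then $\sum_iu(x,s_i)\ge1$, so $u\ge1/M$ everywhere. L\'evy's martingale convergence theorem gives
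\[
\limsup_n\psi(S_n(x))=\lim_nu(\theta_n,S_n(x))\ge1/M\qquad\text{almost surely}.
\]
Hence $L_x(a,b)=\infty$. Applying this to $[-2,-1]$ and $[1,2]$ gives $N_x=\infty$.
\end{proof}

\section{Escape Counts}\label{sec:escape}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1) and (5)]
For $\nu\in\mathcal M$, stationarity and \eqref{eq:maximal} give
\[
n\iint\xi\,d\mu_0\,d\nu=\int\E_0S_n(x)\,d\nu(x)=O(\sqrt n).
\]
So $\xi$ has mean zero, and $\kappa(\nu)=\iint\xi^+\,d\mu_0\,d\nu$. If $\kappa(\nu)=0$, then $S_n(x)=0$ almost surely for all $n$ and $\nu$-almost every $x$. This contradicts $\sigma_0>0$. As $\kappa$ is continuous on $\mathcal M$, we get $0<\kappa_-\le\kappa_+<\infty$.

The conditional probability of an escape at the next step is
\[
F_j(x,s)=\mu_j\{g:s\le0<s+\xi(g,x)\}.
\]
Thus the expected number of escapes from $y$ is $U_jF_j(y)$. Given $\delta\in(0,1)$, choose continuous functions $\chi^\pm$ on $\R^2$ with
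\[
\one_{\{s\le-\delta,\ s'\ge\delta\}}\le\chi^-(s,s')\le\one_{\{s\le0<s'\}}
\le\chi^+(s,s')\le\one_{\{s\le\delta,\ s'\ge-\delta\}}.
\]
Put $F_j^\pm(x,s)=\int\chi^\pm(s,s+\xi(g,x))\,d\mu_j(g)$. These functions are continuous and converge locally uniformly to $F_0^\pm$. They vanish for $s>1$. For $s\le-2$ they are at most $\mu_j(\ell\ge|s|-1)\le C/s^2$. Also, $\int\chi^\pm(s,s+u)\,ds$ is within $2\delta$ of $u^+$. Therefore $\sup_j\|F_j\|_*<\infty$ and, for every $\nu\in\mathcal M$,
\begin{equation}\label{eq:sandwich}
F_j^-\le F_j\le F_j^+,\qquad\|F_j^\pm-F_0^\pm\|_*\to0,\qquad
\Bigl|\int F_0^\pm\,d(\nu\otimes\Leb)-\kappa(\nu)\Bigr|\le2\delta.
\end{equation}
Apply Theorem~\ref{thm:renewal} to $F_0^\pm$, use Lemma~\ref{lem:local}, and let $\delta\to0$. Uniformly on $Y$,
\[
\kappa_-h(\lambda_js)-o(1)\le V_jF_j(x,s)\le\kappa_+h(\lambda_js)+o(1).
\]
Taking $s=0$ proves (1).

Now let $\kappa_-=\kappa_+=\kappa_0$. Lemma~\ref{lem:localtime} applies to $F_j/\kappa_0-\one_{X\times[a,b]}/(b-a)$ with $\kappa=0$. Moreover, $N_x-\Sigma^{(x,0)}(F_j)$ is the sum of the martingale differences $\one_{\{S_n\le0<S_{n+1}\}}-F_j(\theta_n,S_n)$. Hence
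\[
\lambda_j^2\,\E_j\bigl(N_x-\Sigma^{(x,0)}(F_j)\bigr)^2\le\lambda_j^2\,\E_j[N_x]\le C|\lambda_j|.
\]
This proves (5) for $p=2$.

Finally, let $M_j=\lceil2\|U_jF_j\|_\infty\rceil\le C/|\lambda_j|$. Markov's inequality and the strong Markov property give $\Prob_j(N_x\ge kM_j)\le2^{-k}$. So every moment of $|\lambda_j|N_x$ is bounded, as is every moment of $|\lambda_j|L_x(a,b)$. This gives (5) for every $p$.
\end{proof}

\section{Residence Opposite to the Drift}\label{sec:residence}

Only \eqref{H} is assumed here. The limit law is contained in \eqref{eq:functionals}, and it remains to prove uniform integrability. We use the stopping argument of Hoffmann-J{\o}rgensen \cite{HJ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(3)]
Suppose that $|\bar S_n(x)|\ge3u$ and that none of the first $n$ increments of $\bar S$ exceeds $u$ in modulus. At the first time when $|\bar S_k|\ge u$, we have $|\bar S_k|\le2u$. The process must then move by at least $u$ again. The strong Markov property and \eqref{eq:maximal} give
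\[
\Prob_j(|\bar S_n(x)|\ge3u)\le n\,\mu_j(\ell+|\lambda_j|>u)+(Cn/u^2)^2.
\]
Take $u=n|\lambda_j|/3$. For $n\ge6$,
\[
\Prob_j(\lambda_jS_n(x)<0)\le n\,\mu_j(\ell>n|\lambda_j|/6)+\frac C{n^2\lambda_j^4}.
\]
For $K\ge6$, summation yields
\[
\lambda_j^2\sum_{n\ge K/\lambda_j^2}\Prob_j(\lambda_jS_n(x)<0)\le36\,\gamma(K/6)+\frac CK.
\]
The times $n<K/\lambda_j^2$ contribute at most $K+1$ to $\lambda_j^2T_x^{\opp}$. Hence these variables are uniformly integrable, and their means converge to $\E[\cT]$. Finally,
\[
\E[\cT]=\int_0^\infty\Prob(\sigma_0B_1>\sqrt t)\,dt=\E\bigl[(\sigma_0B_1^+)^2\bigr]=\frac{\sigma_0^2}2.\qedhere
\]
\end{proof}

\section{Sharpness of the Hypotheses}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
In parts \textup{(2)--(4)}, let $\mu_0\in\Ptwo$ be strongly irreducible with $\lambda_0=0$ and $\sigma_0>0$.
\begin{enumerate}
\item Each of parts \textup{(1)--(3)} of Theorem~\ref{thm:main} can fail if $\mu_0$ is irreducible but not strongly irreducible.
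\item Theorem~\ref{thm:main}\,\textup{(3)} fails along some sequence that converges to $\mu_0$ in total variation with bounded second moments. For each $1\le q<2$, there are $\beta>0$ and laws $\mu_j\in\Ptwo$ that converge to $\mu_0$ in total variation, with $\int\ell^q\,d\mu_j\to\int\ell^q\,d\mu_0$, such that $\lambda_j\downarrow0$ and $\E_j[T_x^{\opp}]\ge\lambda_j^{-2-\beta}$ for large $j$.
\item If $\mu_0$ is arithmetic, the conclusion of Theorem~\ref{thm:renewal} fails along some sequence satisfying \eqref{H}.
\item If $\mu_0$ is non-arithmetic, there are a sequence satisfying \eqref{H} and directions $x_\pm$ with $|\lambda_j|\E_j[N_{x_\pm}]\to\kappa_\pm$. There exist non-arithmetic laws $\mu_0$ with $\kappa_-<\kappa_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\mu_0$ give mass $1/3$ to each of $\operatorname{diag}(2,1/2)$, $\operatorname{diag}(3,1/3)$ and the matrix exchanging the two coordinates. This law is irreducible and proximal. The stationary law on the pair of axes is uniform and has mean increment zero. As $\|A^n\|=\max_i\|A^ne_i\|$, we have $\lambda_0=0$. Let $\mu_j$ be the law of $e^{1/j}A_1$, and let $x=(1,1)/\sqrt2$. Under $\Prob_j$,
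\[
\|A^nx\|^2=e^{2n/j}(w_n^2+w_n^{-2})/2\ge e^{2n/j}
\]
for some $w_n>0$. Therefore $N_x=1$ and $L_x(-2,-1)=T_x^{\opp}=0$, and none of the three means diverges.

(2) Let $\mu_j=(1-j^{-2})\mu_0+j^{-2}\delta_{\exp(jK_j)I}$ with $K_j>0$. Then $\lambda_j=K_j/j$. Since $\Prob_0(S_n(x)<0)\to1/2$,
\[
\E_j[T_x^{\opp}]\ge\sum_n(1-j^{-2})^n\,\Prob_0(S_n(x)<0)\sim\frac{j^2}2=\frac{K_j^2}{2\lambda_j^2}.
\]
For the first assertion, let $K_j$ be a constant larger than $\sigma_0$. For the second, take $K_j=j^\beta$ with $0<\beta<2/q-1$.

(3) By Proposition~\ref{prop:NA}, $\mu_0$ is conformal. As $\sigma_0>0$, some $g\in\supp\mu_0$ has $|\det g|\ne1$. The laws $\mu_j=(1-1/j)\mu_0+\delta_g/j$ have $\lambda_j=\log|\det g|/(dj)$ and satisfy \eqref{H}. Take $\Lambda,f,x$ as in Definition~\ref{def:arith}. The trajectory of $(x,0)$ stays in the closed set
\[
\{(x',s')\in\Lambda\times\R:f(x',s'+\cdot)=f(x,\cdot)\}.
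\]
Since $f(x,\cdot)$ is non-constant, this set contains no line $\{x'\}\times\R$. It therefore carries no measure $\nu\otimes\Leb$ with $\nu\in\mathcal M$. Theorem~\ref{thm:renewal} would produce such a measure as a vague limit point.

(4) The affine function $\kappa$ attains each of its extreme values at an ergodic measure $\nu\in\mathcal M$. For $\varphi\in C(X)$, the functions $P_0^n\varphi$ are equicontinuous, by \eqref{eq:shadow} and Lemma~\ref{lem:tight}. Their Ces\`aro averages tend to $\int\varphi\,d\nu$ at $\nu$-almost every point, hence at every point of $\supp\nu$. So $\nu$ is the only stationary measure on the invariant set $\supp\nu$, as in \cite{BQproj}.

Let $\mu_j$ be the law of $e^{1/j}A_1$, and take $x\in\supp\nu$. The directions $\theta_n$ remain in $\supp\nu$. Theorem~\ref{thm:renewal} then gives $V_j((x,0),\cdot)\to\nu\otimes\Leb$ vaguely. By Lemma~\ref{lem:local} and \eqref{eq:sandwich}, $|\lambda_j|\E_j[N_x]\to\kappa(\nu)$.

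For an example, equip the space of real $3\times3$ matrices with the Euclidean norm
\[
\|M\|^2=\operatorname{tr}(M^{\mathsf T}M)+|Me_1|^2.
\]
Let $\mu_0$ be the law of $M\mapsto e^WkMk'$, where $W,k,k'$ are independent, $W$ is uniform on $[-1,1]$, and $k,k'$ are Haar distributed on $SO(3)$. The connected group $SO(3)\times SO(3)$ acts irreducibly, so $\mu_0$ is strongly irreducible. It has $\lambda_0=0$, and it is non-arithmetic because $\Gamma$ contains all dilations.

The invariant measure on an orbit of $SO(3)\times SO(3)$ projects to a stationary measure $\nu$, with
\[
2\kappa(\nu)=\E\bigl|W+\log\|M'\|-\log\|M\|\bigr|.
\]
Here $M,M'$ are uniform on the orbit, and $W,M,M'$ are independent. The norm is constant on the orbit of $I$ and non-constant on the orbit of $e_1e_1^{\mathsf T}$. Since $\E|W+w|>\E|W|$ for $w\ne0$, these two orbits give different values of $\kappa$.
\end{proof}

Part (1) shows that irreducibility alone is not enough. We do not determine which individual laws that fail to be strongly irreducible still satisfy Theorem~\ref{thm:main}.

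\end{document}
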